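\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EH}{\mathrm{EH}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\Leg}{\widehat{\mathcal{L}}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\half}{\tfrac12}

\title{On Legendrian invariants and surgery duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an oriented, null--homologous Legendrian knot in a closed
contact 3--manifold. Stipsicz and V\'ertesi showed that a basic slice
attachment takes the sutured invariant $\EH(L)$ to the Legendrian
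invariant $\Leg(L)$. We give a short proof which uses no bypasses. The
attachment is a stabilization of the core of contact $(+1)$--surgery
along $L$, and the sutured invariant of the stabilized core is defined by
the same Heegaard diagram and the same generator as $\Leg(L)$.
\end{abstract}
\maketitle

\section{Introduction}

Heegaard Floer theory assigns two classes to an oriented,
null--homologous Legendrian knot $L$ in a closed contact 3--manifold
$(Y,\xi)$. One is the Legendrian invariant $\Leg(L)\in\HFK(-Y,L)$ of
Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS}. The other is the
sutured invariant $\EH(L)\in\SFH(-M,-\Gamma)$ of Honda, Kazez and Mati\'c
\cite{HKM1}. Here $M=Y-\nu(L)$ is the exterior of a standard
neighbourhood of $L$, and the dividing set $\Gamma\subset\partial M$
consists of two copies of the contact longitude $\lambda$.

This paper gives a new proof of the known relation between the two. There
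are two basic slices $B_+$ and $B_-$ whose attachment to $M$ turns the
dividing curves into copies of the meridian $\mu$; the signs are fixed in
Subsection~\ref{ss:slices}. Each attachment induces a gluing map
$\Phi_\pm$ on sutured Floer homology \cite{HKM2}. With meridional sutures
there is a tautological isomorphism $\Psi$ from sutured to knot Floer
homology, so we obtain
\[
F_\pm=\Psi\circ\Phi_\pm\colon\SFH(-M,-\Gamma)\to\HFK(-Y,L).
\]

\begin{theorem}[Stipsicz--V\'ertesi {\cite[Theorems 1.1 and 4.2]{SV}}]
\label{t:main}
For every oriented, null--homologous Legendrian knot $L\subset(Y,\xi)$,
\[
F_-(\EH(L))=\Leg(L)\qquad\text{and}\qquad F_+(\EH(L))=\Leg(-L).
\]
\end{theorem}

We deduce this from a more precise statement, Theorem~\ref{t:dual}. Let
$L^*$ be the Legendrian core of contact $(+1)$--surgery along $L$. It has
the same exterior as $L$, but its meridian is $\lambda+\mu$. Its negative
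stabilization $K$ therefore has contact longitude
$\lambda-(\lambda+\mu)=-\mu$, and $M\cup B_-$ is just the exterior of
$K$. Now $K$ lies on a page of an open book which is obtained from one
for $L$ by making a hole in the page and pushing the hole once around
$L$. The two copies of the hole in the Heegaard surface land on the two
basepoints, and so
\[
\Leg(L)=\Psi(\EH(K)).
\]

For comparison, the proof in \cite{SV} presents the slice as a bypass and
splits the bypass into two handles. It then works out how these handles
change a partial open book, transfers the attaching arcs from the
boundary torus to the page, and matches the resulting diagram with the
one for $\Leg(L)$. Here the bypass calculus is replaced by one Giroux
stabilization of an ordinary open book. The diagrams are matched by the
formula for pushing a hole, and the sign of the slice is read off from
the Euler characteristic of a pair of pants. Both proofs use the gluing
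theorem of \cite{HKM2}, which is needed to define $F_\pm$. The later
papers \cite{Go,EVZ} extend the comparison to $\mathrm{HFK}^-$, using
bypass maps together with triangle counts or bordered sutured Floer
homology.

Our ingredients are known, and what appears to be new is their
combination into Theorem~\ref{t:dual}. The stabilization in
Lemma~\ref{l:stab} is due to Baker, Etnyre and Van Horn-Morris
\cite[Lemma~6.5]{BEV}; we include a proof. The resulting open book for
contact $(+1)$--surgery, and the fact that filling in its hole gives back
$Y$, occur in work on positive contact surgery by Lisca--Stipsicz
\cite{LS}, Mark--Tosun \cite{MT} and Wan \cite{Wa}. Basepoints placed at
one point of two opposite pages are the device behind the braid invariant
of Baldwin, Vela-Vick and V\'ertesi \cite{BVV}.

Section~\ref{s:contact} contains the contact topology we need, and
Section~\ref{s:HF} recalls the two invariants. The theorems are proved in
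Section~\ref{s:conn}. Coefficients are in $\mathbb{Z}_2$ throughout.

\section{Contact preliminaries}\label{s:contact}

\subsection{Basic slices}\label{ss:slices}
A \emph{basic slice} is a tight, minimally twisting contact structure on
$T^2\times[0,1]$ whose boundary tori are convex, with two dividing curves
each, such that the two dividing slopes give a basis of $H_1(T^2)$. By
Honda's classification \cite[Section~4]{Ho} there are exactly two basic
slices with a given boundary, and their relative Euler classes are
opposite.

We name them as follows. Let $\lambda$ be an oriented curve parallel to
the dividing set of $T^2\times\{0\}$. Take Legendrian curves
$\lambda_i\subset T^2\times\{i\}$ in the class of $\lambda$ which meet
the dividing sets minimally. On the annulus between them the relative
Euler class takes the value
\[
\rot(\lambda_1)-\rot(\lambda_0)=\pm1,
\]
computed in any trivialization of the contact planes. This is the
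\emph{sign} of the slice. It depends on the orientation of $\lambda$, but
involves no choice of meridian. In Theorem~\ref{t:main}, $B_\pm$ is the
slice of sign $\pm$ from slope $\lambda$ to slope $\mu$, where $\lambda$
is oriented as $L$.

The standard example comes from stabilization \cite{EH}. Let $J$ be an
oriented Legendrian knot with contact longitude $\lambda_J$ and meridian
$\mu_J$. Let $K\subset\nu(J)$ be a Legendrian knot which is smoothly
isotopic to $J$ in $\nu(J)$ and has contact longitude $\lambda_J-\mu_J$.
Then
\begin{equation}\label{e:slice}
\nu(J)-\nu(K)\ \text{ is a basic slice of sign }\ \rot(K)-\rot(J).
\end{equation}
Indeed, any extra twisting would produce a convex torus of slope $\mu_J$,
contradicting the tightness of $\nu(J)$, and $\lambda_0,\lambda_1$ are
Legendrian isotopic to $J,K$ respectively. According to the sign, $K$ is
the positive or the negative stabilization of $J$.

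\subsection{Open books}\label{ss:ob}
The open book $(S,g)$ describes the quotient of $S\times[0,1]$ by
$(x,1)\sim(g(x),0)$ and by $(x,t)\sim(x,t')$ for $x\in\partial S$. In the
supported contact structure the handlebodies $S\times[0,\half]$ and
$S\times[\half,1]$ are tight, with convex boundary divided by the binding
\cite{To}. Write $t_\gamma$ for the right--handed Dehn twist along
$\gamma$. We use three standard facts; see \cite{Gi,Et},
\cite[Section~2]{LOSS} and \cite[Sections 1 and 3]{HKM1}.

\begin{enumerate}
\item[(O1)] A homologically nontrivial simple closed curve
$\gamma\subset S$ determines a Legendrian knot, whose contact framing is
the page framing. The handlebody $S\times[\half,1]$ is a standard
neighbourhood of a Legendrian spine of $S$ containing this knot. Every
Legendrian knot arises in this way.

\item[(O2)] The open book $(S,g\,t_\gamma^{-1})$ supports the result of
contact $(+1)$--surgery along $\gamma$. On its page, $\gamma$ represents
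the Legendrian core of the surgery. (Both are isotopic to a Legendrian
divide on the surgery torus.)

\item[(O3)] Attach a 1--handle to $S$ at the ends of a properly embedded
arc $c$, and compose $g$ with the right--handed twist along the union of
$c$ and the core of the handle. This \emph{stabilization} supports the
same contact structure. It takes place in an arbitrarily small
neighbourhood of $c$: a positive Hopf band is plumbed to the page along
$c$, and a standard neighbourhood of a Legendrian push--off of $c$ is
added to $S\times[\half,1]$.
\end{enumerate}

Let $L\subset S$ be an oriented, homologically nontrivial simple closed
curve. Choose disjoint arcs $a_1,\dots,a_k$ which cut $S$ into a disk,
such that $L$ crosses $a_1$ once and misses the other arcs. Removing thin
neighbourhoods of $a_2,\dots,a_k$ from $S$ leaves an annulus $A$ with
core $L$. Let $p$ be the endpoint of $a_1$ on the right of $L$.

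Take a small open disk $D\subset A-a_1$ near $p$, inside a collar of
$\partial S$ on which the monodromy is the identity, and put $S'=S-D$.
Let $K$ be a curve parallel to $\partial D$, oriented as the boundary of
$S'$. Let $U\subset A$ be obtained by pushing $L$ to the right across
$D$; see Figure~\ref{f:hole}. The three curves bound a pair of pants $Q$
with
\[
\partial Q=U+K-L .
\]

\begin{lemma}[cf.\ {\cite[Lemma~6.5]{BEV}}]\label{l:stab}
Let $J$ be the Legendrian knot determined by $L$ in $(S,g)$. Then
$(S',g\,t_U)$ supports the same contact manifold as $(S,g)$, and $K$
represents the negative stabilization of $J$.
\end{lemma}

\begin{proof}
Cutting $S'$ along a short arc from $D$ to $\partial S$ gives back $S$,
and turns $U$ into an arc $c\subset A$ with both ends near $p$. Hence
$(S',g\,t_U)$ is the stabilization of $(S,g)$ along $c$. After rounding,
$A\times[\half,1]$ is a standard neighbourhood of $J$; let $\nu(J)$ be a
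slightly larger one. By (O3) we can stabilize inside $\nu(J)$. Then
$\nu(J)$ contains the part $(A-D)\times[\half,1]$ of the new handlebody,
and with it the Legendrian knots $U$ and $K$.

The arc $c$ is boundary parallel in the annulus $A$, because its ends lie
on the same boundary component. So in $\nu(J)$ the plumbed surface $A-D$
is the boundary connected sum of $A$ with a positive Hopf band lying in a
ball. The core of this band is $U$, and $K$ is the connected sum of $L$
and $-U$ along the surface. Thus $U$ is an unknot with $\tb(U)=-1$, while
$K$ is smoothly isotopic to $J$ in $\nu(J)$ and has contact longitude
$\lambda_J-\mu_J$.

Trivialize the contact planes over $\nu(J)$. Since $\nu(J)$ is tight, the
Bennequin inequality gives $\rot(U)=0$. Projection along the Reeb field
identifies the contact planes with the tangent planes of the page, and
turns rotation numbers into winding numbers. By the Poincar\'e--Hopf
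theorem,
\[
\rot(U)+\rot(K)-\rot(J)=\chi(Q)=-1 .
\]
The sign in \eqref{e:slice} is therefore negative.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\draw[very thick] (0,-0.9)--(0,1.9);
\draw[very thick,->] (5,-0.9)--(5,1.9);
\draw[dashed,->] (2,-0.9)--(2,1.9) node[above]{$L$};
\draw[dashed,->] (4.55,-0.9)--(4.55,1.9) node[above]{$U$};
\draw (0,0)--(5,0) node[right]{$p$};
\draw (0,-0.4)--(5,0.6);
\node at (0.7,0.22) {$a_1$};
\node at (0.7,-0.58) {$b_1$};
\draw[very thick,fill=gray!20] (3.7,1) circle (0.3);
\node at (3.7,1) {$D$};
\node at (4.15,0.19) {$w$};
\node at (2.8,1.1) {$z$};
\begin{scope}[xshift=6.6cm]
\draw[very thick] (0,-0.9)--(0,1.9);
\draw[very thick,->] (5,-0.9)--(5,1.9);
\draw (0,0)--(5,0) node[right]{$p$};
\draw (0,-0.4)--(3.2,0.24)--(3.2,1) arc (180:0:0.5)--(4.2,0.44)--(5,0.6);
\node at (0.7,0.22) {$a_1$};
\node at (0.9,-0.58) {$\phi(b_1)$};
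\draw[very thick,fill=gray!20] (3.7,1) circle (0.3);
\node at (3.7,1) {$D$};
\end{scope}
\end{tikzpicture}
\caption{A neighbourhood of $a_1$ in $S$. On the right, $b_1$ is replaced
by its image under $\phi=t_L^{-1}t_U$.}
\label{f:hole}
\end{figure}

\section{Heegaard Floer invariants}\label{s:HF}

Both invariants come from the following construction. Given a monodromy
$g$ and disjoint arcs $a_i\subset S$, let $b_i$ be a small perturbation
of $a_i$ which crosses it once, with endpoints moved in the positive
direction of $\partial S$. On
$\Sigma=(S\times\{\half\})\cup-(S\times\{0\})$ put
\begin{equation}\label{e:curves}
\alpha_i=(a_i\times\{\half\})\cup(a_i\times\{0\}),\qquad
\beta_i=(b_i\times\{\half\})\cup(g(b_i)\times\{0\}).
\end{equation}
Let $\x$ be the generator formed by the points
$(a_i\cap b_i)\times\{\half\}$.

\subsection*{The contact invariant}
Let $N$ be a contact 3--manifold with convex boundary and dividing set
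$\Gamma_N$. Following \cite[Section~2]{HKM1}, choose a Legendrian graph
$G$ with ends on $\Gamma_N$ such that $N-\nu(G)$ is a tight handlebody
$S\times[0,\half]$ with dividing set $\partial S$. The positive region of
$\partial N$ gives a subsurface $R_+\subset S\times\{\half\}$, and
pushing across $\nu(G)$ defines a map $g\colon S-R_+\to S$. Take arcs
$a_i\subset S-R_+$ whose complement in $S$ deformation retracts onto
$R_+$. Then \eqref{e:curves} gives a sutured diagram
$(\Sigma-R_+,\betas,\alphas)$, and
\[
\EH(N)=[\x]\in\SFH(-N,-\Gamma_N)
\]
is independent of the choices. The sutured invariant of a Legendrian knot
is this class for its exterior.

We need only the case of the knot $K$ parallel to $\partial D$ in an open
book $(S',g')$, with the notation of Subsection~\ref{ss:ob}. (The proof
in \cite{SV} begins with the analogous description for $L$.) The arcs
$a_1,\dots,a_k$ cut $S'$ into an annulus with core $K$. So $S'$ has a
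Legendrian spine made up of $K$ and $k$ edges dual to these arcs. In the
exterior of $K$ the edges form a graph $G$ as above. Its complement is
$S'\times[0,\half]$, the map across $\nu(G)$ is the restriction of $g'$,
and $R_+$ shrinks to a collar of $\partial D\times\{\half\}$. Therefore:
\begin{itemize}
\item[$(*)$] $\EH(K)$ is the class of $\x$ in the diagram with surface
$\Sigma-(D\times\{0,\half\})$ and with the curves \eqref{e:curves} for
$g=g'$ and $i=1,\dots,k$.
\end{itemize}

\subsection*{The Legendrian invariant}
Put the oriented, null--homologous knot $L\subset(Y,\xi)$ on a page of an
open book $(S,h)$ as in (O1). Choose $a_1,\dots,a_k$ and $p$ as in
Subsection~\ref{ss:ob}, and form the curves \eqref{e:curves} for $g=h$.
On $S\times\{\half\}$ place $z$ outside the thin strips between the $a_i$
and the $b_i$, and place $w$ in the thin strip ending at $p$. This is the
strip selected by the orientation: when drawn through the basepoints, $L$
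runs from $z$ to $w$ avoiding $\betas$ and returns avoiding $\alphas$.
The diagram $(\Sigma,\betas,\alphas,w,z)$ represents $(-Y,L)$, and by
definition \cite{LOSS}
\[
\Leg(L)=[\x]\in\HFK(-Y,L).
\]

Removing one disk from the region of $z$ and one from the region of $w$
gives a sutured diagram for the knot exterior with two meridional
sutures. The chain complex does not change \cite{Ju}, and this equality
of complexes is the isomorphism $\Psi$.

\section{Connection between the invariants}\label{s:conn}

The maps $\Phi_\pm$ are supplied by the following case of the gluing
theorem.

\begin{theorem}[Honda--Kazez--Mati\'c \cite{HKM2}]\label{t:glue}
Let $M$ be a contact 3--manifold with convex torus boundary divided by
$\Gamma$. Let $B$ be a contact $T^2\times[0,1]$ with convex boundary,
divided by $\Gamma$ on $T^2\times\{0\}$ and by $\Gamma'$ on
$T^2\times\{1\}$. Then $B$ induces a linear map
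\[
\SFH(-M,-\Gamma)\to\SFH(-(M\cup B),-\Gamma')
\]
which sends $\EH(M)$ to $\EH(M\cup B)$. \qed
\end{theorem}

\begin{theorem}\label{t:dual}
Let $L^*\subset Y^*$ be the Legendrian core of contact $(+1)$--surgery
along $L$, oriented by $\lambda$, and let $K$ be its negative
stabilization. Then
\begin{enumerate}
\item[(a)] $Y^*-\nu(K)=M\cup B_-$ as contact manifolds, and
\item[(b)] $\Psi(\EH(K))=\Leg(L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The knot $L^*$ has exterior $M$, contact longitude $\lambda$ and
meridian $\lambda+\mu$. By \eqref{e:slice}, $\nu(L^*)-\nu(K)$ is the
negative basic slice from $\lambda$ to $\lambda-(\lambda+\mu)=-\mu$. This
is $B_-$.

(b) Let $(S,h)$ be the open book used to define $\Leg(L)$. Near $p$,
place the disk $D$ just past $b_1$, so that in the direction of $L$ one
meets $a_1$, $b_1$, $D$ in this order (Figure~\ref{f:hole}, left). By
(O2), the curve $L$ represents $L^*$ in $(S,h\,t_L^{-1})$. By
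Lemma~\ref{l:stab}, $K$ is then the curve parallel to $\partial D$ in the
open book
\[
(S-D,\ h\phi),\qquad \phi=t_L^{-1}t_U .
\]
So $(*)$ computes $\EH(K)$ from the arcs $h\phi(b_i)$.

The two opposite twists in $\phi$ rotate the band between $L$ and $U$ by
one full turn in the direction of $L$. In other words, $\phi$ pushes the
hole $D$ once around $A$ (cf.\ \cite[Section~4.2]{FM}). On this trip the
hole misses $b_2,\dots,b_k$, and it runs into $b_1$ once, at the very
end. Hence $\phi(b_i)=b_i$ for $i\geq2$ and, after an isotopy of $\phi$,
the arc $\phi(b_1)$ is $b_1$ with a small finger pushed over $D$. Thus
$D$ lies between $a_1$ and $\phi(b_1)$ (Figure~\ref{f:hole}, right). As
$h$ is the identity near $p$, the same description relates the arcs
$h\phi(b_i)$ to the arcs $h(b_i)$.

The curves in $(*)$ are therefore the curves defining $\Leg(L)$, up to a
finger of $\beta_1$ which crosses no other curve. The generator $\x$ is
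the same. The deleted disk $D\times\{\half\}$ is outside the thin strips,
so it lies in the region of $z$. The deleted disk $D\times\{0\}$ lies in
the strip between $\alpha_1$ and $\beta_1$ which crosses the binding at
$p$, so it lies in the region of $w$. By the definition of $\Psi$ we get
$\Psi(\EH(K))=[\x]=\Leg(L)$.

Finally, (a) and (b) use the same identification of $Y^*-\nu(K)$ with the
smooth exterior of $L$. All changes to the open book were made in a
thickening of $A\times[\half,1]$, which is a tubular neighbourhood of
$L$. Both identifications are the identity outside it, so they are
isotopic by the uniqueness of collars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorems~\ref{t:glue} and \ref{t:dual} give
\[
F_-(\EH(L))=\Psi(\EH(M\cup B_-))=\Psi(\EH(K))=\Leg(L).
\]
Reversing the orientation of $L$ does not affect $\EH(L)$. It reverses
$\lambda$, and hence exchanges $B_+$ and $B_-$. The second formula is
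therefore the first one applied to $-L$.
\end{proof}

\begin{remark}
In \cite[Theorem~4.2]{SV} the slice is specified by a bypass arc. The
proof of \cite[Theorem~1.5]{SV} identifies it as the slice which begins
with $\nu(L)-\nu(L^-)$, where $L^-$ is the negative stabilization of $L$.
This is our $B_-$. Indeed, by \cite[Section~4]{Ho} a convex torus of
slope $\lambda-\mu$ splits $B_-$ into two basic slices. The Euler class
of the second is dual to $\pm\lambda$ and so vanishes on
$\lambda\times[0,1]$. The first is therefore negative, and by
\eqref{e:slice} it is $\nu(L)-\nu(L^-)$.
\end{remark}

\begin{thebibliography}{HKM2}

\bibitem[BEV]{BEV} K.~Baker, J.~Etnyre and J.~Van Horn-Morris,
\emph{Cabling, contact structures and mapping class monoids},
J. Differential Geom. \textbf{90} (2012), 1--80.

\bibitem[BVV]{BVV} J.~Baldwin, D.~S.~Vela-Vick and V.~V\'ertesi,
\emph{On the equivalence of Legendrian and transverse invariants in knot
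Floer homology}, Geom. Topol. \textbf{17} (2013), 925--974.

\bibitem[Et]{Et} J.~Etnyre, \emph{Lectures on open book decompositions
and contact structures}, Clay Math. Proc. \textbf{5} (2006), 103--141.

\bibitem[EtH]{EH} J.~Etnyre and K.~Honda, \emph{Knots and contact
geometry I: torus knots and the figure eight knot}, J. Symplectic Geom.
\textbf{1} (2001), 63--120.

\bibitem[EVZ]{EVZ} J.~Etnyre, D.~S.~Vela-Vick and R.~Zarev,
\emph{Sutured Floer homology and invariants of Legendrian and transverse
knots}, Geom. Topol. \textbf{21} (2017), 1469--1582.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem[Gi]{Gi} E.~Giroux, \emph{G\'eom\'etrie de contact: de la
dimension trois vers les dimensions sup\'erieures}, Proceedings of the
ICM (Beijing, 2002), Vol.~II, 405--414.

\bibitem[Go]{Go} M.~Golla, \emph{Comparing invariants of Legendrian
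knots}, Quantum Topol. \textbf{6} (2015), 365--402.

\bibitem[Ho]{Ho} K.~Honda, \emph{On the classification of tight contact
structures I}, Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem[HKM1]{HKM1} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{The contact
invariant in sutured Floer homology}, Invent. Math. \textbf{176} (2009),
637--676.

\bibitem[HKM2]{HKM2} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Contact
structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

\bibitem[Ju]{Ju} A.~Juh\'asz, \emph{Holomorphic discs and sutured
manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

\bibitem[LOSS]{LOSS} P.~Lisca, P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o,
\emph{Heegaard Floer invariants of Legendrian knots in contact
three--manifolds}, J. Eur. Math. Soc. \textbf{11} (2009), 1307--1363.

\bibitem[LS]{LS} P.~Lisca and A.~Stipsicz, \emph{Contact surgery and
transverse invariants}, J. Topol. \textbf{4} (2011), 817--834.

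\bibitem[MT]{MT} T.~Mark and B.~Tosun, \emph{Naturality of Heegaard Floer
invariants under positive rational contact surgery}, J. Differential
Geom. \textbf{110} (2018), 281--344.

\bibitem[SV]{SV} A.~Stipsicz and V.~V\'ertesi, \emph{On invariants for
Legendrian knots}, Pacific J. Math. \textbf{239} (2009), 157--177;
arXiv:0806.1436.

\bibitem[To]{To} I.~Torisu, \emph{Convex contact structures and fibered
links in 3--manifolds}, Internat. Math. Res. Notices (2000), 441--454.

\bibitem[Wa]{Wa} S.~Wan, \emph{Naturality of Legendrian LOSS invariant
under positive contact surgery}, arXiv:2306.09516.

\end{thebibliography}

\end{document}
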